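\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\pl}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dvol}{\,d\mathrm{vol}}

\title[A short proof of Brendle's inequality]{A short proof of Brendle's inequality on static manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the inequality of X.~Wang and Y.-K.~Wang for mean-convex hypersurfaces enclosing a horizon of a static manifold. The horizon term is obtained by computing the volume of a thin collar of the horizon in two ways. No elliptic equation, Reilly-type formula or smoothing of the distance function is needed. Independently, we reduce the known elliptic proof to a short computation with a divergence-free tensor.
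\end{abstract}
\maketitle

\section{Introduction}
A {\it static manifold} $(M^n,g,f)$ consists of a connected complete Riemannian manifold, possibly with boundary, and a smooth function $f$, positive in the interior and zero on $\pl M$, such that
\begin{align}\label{static}
f\Ric-D^2f+(\Delta f)g=0,\qquad \Delta f=-\epsilon nf
\end{align}
for some $\epsilon\in\{1,0,-1\}$. These manifolds are the time slices of static vacuum spacetimes, and the components of $\pl M$ are called horizons.

Throughout this note, $N$ is a horizon, $\Sigma$ is a nonempty closed embedded hypersurface in the interior of $M$, and $\Omega$ is a compact region with $\pl\Omega=\Sigma\cup N$. We write $H$ for the mean curvature of $\Sigma$ with respect to the outward unit normal $\nu$ of $\Omega$.

Brendle \cite{B} studies warped products $g=dr^2+w(r)^2g_N$ on $[0,\bar r)\times N$ with $w'(0)=0<w''(0)$. Under his hypotheses $f=w'$ is positive for $r>0$ and is {\it sub-static}, meaning that $f\Ric-D^2f+(\Delta f)g\ge0$. He obtains an inequality of Heintze--Karcher type with a contribution from the horizon.

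\begin{theorem}\cite[Theorem 3.11]{B}\label{Brendle}
In such a warped product, if $H>0$, then
\[
(n-1)\int_\Sigma\frac fH\,d\mu\ge n\int_\Omega f\dvol+w(0)^n\vol(N,g_N).
\]
\end{theorem}

X.~Wang and Y.-K.~Wang extended this to static manifolds without symmetry. Our purpose is to give a simple proof of their theorem.

\begin{theorem}\cite[Theorem 1.2]{WW}\label{main theorem}
Let $(M,g,f)$ be static. Suppose that $H>0$ and that $N$ has scalar curvature $R^N>\epsilon n(n-1)$. Then, with $\kappa$ the value of $|Df|$ on $N$,
\begin{align}\label{main}
(n-1)\int_\Sigma\frac fH\,d\mu\ge n\int_\Omega f\dvol+\frac{(n-1)\kappa\vol(N)}{\max_N\left(\frac{R^N-\epsilon n(n-1)}2\right)}.
\end{align}
Equality is possible only if $\Sigma$ is umbilic.
\end{theorem}

There are two earlier approaches. The proof in \cite{WW} follows Brendle in moving $\Sigma$ along the geodesics of the Fermat metric $f^{-2}g$. Most of the work lies at the horizon, where it requires an approximate conformal Killing field, a fine estimate for the direction of the geodesics, and a smoothing of the distance function. Li and Xia \cite{LX} instead solve a Dirichlet problem on $\Omega$ and establish a generalized Reilly formula to apply to the solution. Fogagnolo and Pinamonti \cite{FP} replace that formula by a computation of the divergence of a six-term vector field, and improve the maximum in (\ref{main}) to an average. Both papers treat sub-static manifolds; see \cite{BFP} for the equality case in that setting.

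We use the Fermat geodesics, but none of the tools just listed. The idea is that the geodesics which minimize forever carry a total area of at least $\vol(N)$ into the horizon. The larger $H/f$ is along them, the more area they carried just before arriving. Since they are disjoint and must fit into a collar of $N$, whose volume is known, $H/f$ is bounded on average. Besides the variation formulas for area and mean curvature, the only ingredient is integration in normal coordinates up to the cut locus, as in the classical arguments of Heintze--Karcher \cite{HK} and Montiel--Ros \cite{MR}. The proof yields the improved constant of \cite{FP}, and it also gives Theorem \ref{Brendle}.

In Section 2 we compute the volume of the collar, and in Section 3 we prove Theorem \ref{main theorem}. Section 4 is not needed for this proof. It shows that the long computation in the elliptic approach can be avoided as well.

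\section{Volume near the horizon}
We recall some standard facts. The equations (\ref{static}) give
\begin{align}\label{Hessian}
D^2f=f(\Ric-\epsilon ng),\qquad R=\epsilon n(n-1).
\end{align}
Along a geodesic normal to $N$, the function $f$ is therefore a nontrivial solution of a homogeneous linear second order ODE, so $Df\neq0$ on $N$. Since $D^2f=0$ on $N$, the horizon is totally geodesic and $\kappa=|Df|$ is a positive constant on it. Let $r$ be the distance from $N$. By the Gauss equation,
\[
K:=\frac{R^N-\epsilon n(n-1)}2=-\Ric(\pl_r,\pl_r)\quad\mbox{on }N.
\]
The mean curvature of the level sets of $r$ vanishes at $r=0$ and has $r$-derivative $K$ there. Hence, for small $\delta$, on the collar $U_\delta=\{0<r<\delta\}\cong N\times(0,\delta)$ we have
\begin{align}\label{expansion}
f=\kappa r+O(r^2),\qquad d\mathrm{vol}=\left(1+\tfrac12Kr^2+O(r^3)\right)dr\,d\mu_N.
\end{align}
In particular,
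\begin{align}\label{collar}
\vol(U_\delta)=\delta\vol(N)+\frac{\delta^3}6\int_NK\,d\mu+O(\delta^4).
\end{align}

\section{Brendle's inequality by volume comparison}
Assume that $H>0$. Lemma \ref{evolution} below is Brendle's computation, which Eichmair observed to be valid on static manifolds \cite[p.~257]{B}; see \cite{BF,BX} for later uses. The plan of combining a lower bound for area with an upper bound for an integral of $H/f$ also comes from \cite{B}. What is new is the derivation of these two bounds, Lemmas \ref{area} and \ref{mean curvature}, from volume alone.

Equip $\Omega\setminus N$ with the Fermat metric $\hat g=f^{-2}g$, and let $u$ be the $\hat g$-distance from $\Sigma$. As $M$ is connected, each component of $\Omega$ meets $\Sigma$, so $u$ is bounded outside every collar $U_\delta$. Since $f=O(r)$, we have $u\to\infty$ uniformly as $r\to0$. Thus $(\Omega\setminus N,\hat g)$ is complete, with compact boundary $\Sigma$.

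For $x\in\Sigma$, let $t\mapsto\Phi(x,t)$ be the unit-speed $\hat g$-geodesic leaving $x$ in the inward normal direction, and let
\[
\tau(x)=\sup\{t:u(\Phi(x,t))=t\}\in(0,\infty]
\]
be its cut time. We use the following standard fact about complete manifolds with boundary (see \cite[Section 3]{S}): $\tau$ is continuous, and $\Phi$ maps $\{(x,t):0\le t<\tau(x)\}$ diffeomorphically onto an open set of full measure. On this set $u=t$, and by the Gauss lemma $\pl_t\Phi=-f\nu$, where $\nu$ is a $g$-unit normal of the level sets of $u$.

All quantities below refer to $g$ unless we say otherwise. Let $A$ and $H$ be the second fundamental form and mean curvature of these level sets, $\mathring A$ the trace-free part of $A$, and $J(x,t)\,d\mu(x)$ their area element. Put $J=0$ for $t\ge\tau(x)$. Then for every measurable $\psi\ge0$,
\begin{align}\label{polar}
\int_\Omega\psi\dvol=\int_\Sigma\int_0^{\tau(x)}\psi fJ\,dt\,d\mu.
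\end{align}

\begin{lem}\label{evolution}
Let $h=H/f$. For $0\le t<\tau(x)$ we have $h>0$ and
\begin{align}
\pl_tJ&=-f^2hJ,\qquad \pl_th=|A|^2,\label{ode}\\
-\pl_t\left(\frac Jh\right)&=\frac n{n-1}f^2J+\frac{|\mathring A|^2}{h^2}J.\label{monotone}
\end{align}
\end{lem}
\begin{proof}
The variation formulas for the velocity $-f\nu$ are $\pl_tJ=-fHJ$ and
\[
\pl_tH=\Delta_tf+\left(|A|^2+\Ric(\nu,\nu)\right)f,
\]
where $\Delta_t$ is the Laplacian of the level set. By (\ref{static}),
\[
\Delta_tf=\Delta f-D^2f(\nu,\nu)-H\pl_\nu f=-f\Ric(\nu,\nu)-H\pl_\nu f.
\]
So $\pl_tH=f|A|^2-H\pl_\nu f$. Together with $\pl_tf=-f\pl_\nu f$, this gives (\ref{ode}), and $h$ stays positive. Now (\ref{monotone}) follows from $|A|^2=\frac{f^2h^2}{n-1}+|\mathring A|^2$.
\end{proof}

Thus $h$ is nondecreasing in $t$, while $J$ decreases from $1$ to a limit $J_\infty(x)\ge0$. This limit vanishes outside the compact set $E=\{x\in\Sigma:\tau(x)=\infty\}$. For $x\in E$ and $T>0$ we write $h_T(x)=h(x,T)$.

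\begin{lem}\label{area}
We have $\displaystyle\int_EJ_\infty\,d\mu\ge\vol(N)$.
\end{lem}
\begin{proof}
Fix a small $\delta$ and take $T$ so large that $u<T$ outside $U_\delta$. Each segment $\{y\}\times(0,\delta)$, $y\in N$, crosses the shell $W=\{T<u<T+1\}$, so its part in $W$ has $\hat g$-length $\int dr/f\ge1$. By (\ref{expansion}) and (\ref{polar}),
\[
(1-C\delta^2)\vol(N)\le\int_W\frac1f\dvol=\int_\Sigma\int_T^{T+1}J\,dt\,d\mu,
\]
with $C$ independent of $T$ and $\delta$. Let $T\to\infty$, using $0\le J\le1$, and then let $\delta\to0$.
\end{proof}

\begin{lem}\label{mean curvature}
For every $T>0$, we have $\displaystyle\kappa\int_Eh_TJ_\infty\,d\mu\le\int_NK\,d\mu$.
\end{lem}
\begin{proof}
Fix $0<k<\kappa$, and let $\delta$ be so small that $u>T$ and $f\ge kr$ on $U_\delta$. For $x\in E$, the function $r(t)=r(\Phi(x,t))$ tends to $0$ because $u\to\infty$ along the geodesic. Let $t_0$ be the last time at which $r(t)=\delta$. For $t>t_0$ we have $h\ge h_T$, and $f\ge-r'$ because the geodesic has $g$-speed $f$. Hence $f^2\ge-krr'$, and (\ref{ode}) gives
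\[
J(x,t)=J_\infty+\int_t^\infty f^2hJ\,ds\ge J_\infty\left(1+\tfrac12kh_T\,r(t)^2\right).
\]
Using $f\ge-r'$ once more, we get
\[
\int_{t_0}^\infty fJ\,dt\ge J_\infty\int_{t_0}^\infty\left(1+\tfrac12kh_Tr^2\right)(-r')\,dt=J_\infty\left(\delta+\frac{\delta^3}6kh_T\right).
\]
We integrate over $E$. By (\ref{polar}) and Lemma \ref{area},
\[
\vol(U_\delta)\ge\delta\vol(N)+\frac{\delta^3}6\,k\int_Eh_TJ_\infty\,d\mu.
\]
Compare this with (\ref{collar}) as $\delta\to0$, and then let $k\to\kappa$.
\end{proof}

We can now prove the inequality in the form found in \cite{FP}. It implies Theorem \ref{main theorem}, including the equality statement, because $\int_NK\,d\mu\le\vol(N)\max_NK$.

\begin{theorem}\label{average}
Let $(M,g,f)$ be static and suppose that $H>0$. Then $\int_NK\,d\mu>0$ and
\begin{align}\label{averaged}
(n-1)\int_\Sigma\frac fH\,d\mu\ge n\int_\Omega f\dvol+\frac{(n-1)\kappa\vol(N)^2}{\int_NK\,d\mu}.
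\end{align}
Equality is possible only if $\Sigma$ is umbilic.
\end{theorem}
\begin{proof}
Lemmas \ref{area} and \ref{mean curvature} show that $\int_NK\,d\mu>0$. With the Cauchy--Schwarz inequality they give
\[
\int_E\frac{J_\infty}{h_T}\,d\mu\ge\frac{\left(\int_EJ_\infty\,d\mu\right)^2}{\int_Eh_TJ_\infty\,d\mu}\ge\frac{\kappa\vol(N)^2}{\int_NK\,d\mu}.
\]
Integrate (\ref{monotone}) over $0<t<\min\{T,\tau(x)\}$ and then over $\Sigma$. The quantity $J/h$ starts at $f/H$, stays positive, and for $x\in E$ ends at a value at least $J_\infty/h_T$. Hence
\[
\int_\Sigma\frac fH\,d\mu\ge\int_\Sigma\int_0^{\min\{T,\tau\}}\left(\frac{nf^2}{n-1}+\frac{|\mathring A|^2}{h^2}\right)J\,dt\,d\mu+\frac{\kappa\vol(N)^2}{\int_NK\,d\mu}.
\]
Letting $T\to\infty$ and applying (\ref{polar}) with $\psi=f$, we obtain (\ref{averaged}). In the case of equality, $\mathring A$ vanishes almost everywhere on $\{t<\tau\}$, and so on $\Sigma$ by continuity.
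\end{proof}

\begin{rmk}
The static equations were used only to obtain (\ref{expansion}) and the formula for $\pl_th$. If $f$ is merely sub-static, then $\pl_th\ge|A|^2$ and (\ref{monotone}) holds with $\ge$, which suffices. So Theorem \ref{average} holds on any sub-static manifold satisfying (\ref{expansion}) with a constant $\kappa>0$. On Brendle's warped products, $\kappa=w''(0)$ and $K=(n-1)w''(0)/w(0)$, and we recover Theorem \ref{Brendle}. Unlike \cite{LX,FP}, we need not assume that $D^2f/f$ extends continuously to $N$.
\end{rmk}

\section{The elliptic proof without Reilly's formula}
If one grants the solvability and boundary regularity theory of elliptic equations, there is a second short proof of Theorem \ref{main theorem}. Its method is not new: the Dirichlet problem is that of \cite{LX}, and the vector field $S(X)$ below is, up to normalization, the one in \cite{FP}. Our observation is that this field is the contraction of a divergence-free tensor with a vector field. Its divergence can then be read off as in the Pohozaev--Schoen identity (see \cite{BLF}).

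\begin{proof}[Second proof of Theorem \ref{main theorem}]
Let $\varphi>0$ be a first Dirichlet eigenfunction of a component of $\Omega$, with eigenvalue $\lambda_1$. Green's formula and Hopf's lemma give $(\lambda_1-\epsilon n)\int f\varphi=-\int_\Sigma f\pl_\nu\varphi>0$. Hence $\lambda_1>\epsilon n$, and by \cite[Theorems 6.15 and 6.19]{GT} the problem
\[
\Delta v+\epsilon nv=n\ \mbox{ in }\Omega,\qquad v=0\ \mbox{ on }\Sigma,\qquad v=-c\ \mbox{ on }N,
\]
with $c=(n-1)/\max_NK$, has a solution that is smooth up to the boundary. Set
\[
S=D^2v-(\Delta v)g-v\Ric+(n-1)g,\qquad X=fDv-vDf.
\]
The Ricci and Bianchi identities give $\dv S=-\frac12v\,dR=0$, a computation familiar from \cite{FM}. By (\ref{Hessian}) and the equation for $v$, we have $\tr S=0$, and the symmetric part of $DX$ is $fD^2v-vD^2f=f(S+g)$. So $Y=S(X)+(n-1)X$ satisfies
\[
\dv Y=\langle S+(n-1)g,\,f(S+g)\rangle=f|S|^2+n(n-1)f.
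\]
Since $v$ is locally constant on $\pl\Omega$, we have $S(\nu,\nu)=n-1-Hv_\nu-v\Ric(\nu,\nu)$ there, with $H=0$ on $N$. Moreover, $X=fv_\nu\nu$ on $\Sigma$ and $X=-c\kappa\nu$ on $N$. Therefore
\begin{align*}
\langle Y,\nu\rangle&=fv_\nu\left(2(n-1)-Hv_\nu\right)\le(n-1)^2f/H&&\mbox{on }\Sigma,\\
\langle Y,\nu\rangle&=-c\kappa\left(2(n-1)-cK\right)\le-(n-1)c\kappa&&\mbox{on }N,
\end{align*}
and the divergence theorem gives (\ref{main}). Equality forces $S=0$. Then $D^2v=g$ along $\Sigma$, so $v_\nu A=g$ on $T\Sigma$ and $\Sigma$ is umbilic.
\end{proof}

\begin{thebibliography}{WW}
\bibitem[BX]{BX} J. Bai and C. Xia, {\it An Alexandrov-type theorem in warped product manifolds with radial density}, arXiv:2608.08548.

\bibitem[BLF]{BLF} E. Barbosa, L. L. de Lima and A. Freitas, {\it The generalized Pohozaev--Schoen identity and some geometric applications}, arXiv:1607.03073.

\bibitem[BF]{BF} S. Borghini and M. Fogagnolo, {\it Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

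\bibitem[BFP]{BFP} S. Borghini, M. Fogagnolo and A. Pinamonti, {\it The equality case in the substatic Heintze--Karcher inequality}, Arch. Ration. Mech. Anal. {\bf 248} (2024), no.~6; arXiv:2307.04253.

\bibitem[B]{B} S. Brendle, {\it Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 117} (2013), 247--269.

\bibitem[FM]{FM} A. E. Fischer and J. E. Marsden, {\it Deformations of the scalar curvature}, Duke Math. J. {\bf 42} (1975), 519--547.

\bibitem[FP]{FP} M. Fogagnolo and A. Pinamonti, {\it New integral estimates in substatic Riemannian manifolds and the Alexandrov theorem}, J. Math. Pures Appl. {\bf 163} (2022), 299--317; arXiv:2105.04672.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HK]{HK} E. Heintze and H. Karcher, {\it A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 11} (1978), 451--470.

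\bibitem[LX]{LX} J. Li and C. Xia, {\it An integral formula and its applications on sub-static manifolds}, J. Differential Geom. {\bf 113} (2019), 493--518.

\bibitem[MR]{MR} S. Montiel and A. Ros, {\it Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. {\bf 52}, Longman, 1991, 279--296.

\bibitem[S]{S} Y. Sakurai, {\it Rigidity of manifolds with boundary under a lower Ricci curvature bound}, Osaka J. Math. {\bf 54} (2017), 85--119; arXiv:1404.3845.

\bibitem[WW]{WW} X. Wang and Y.-K. Wang, {\it Brendle's inequality on static manifolds}, arXiv:1603.00379.
\end{thebibliography}
\end{document}
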